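\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{im}

\title{The Schmidt and Chernikov Problems for\\ Locally Finite Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct infinite locally finite simple skew braces which contain every finite skew brace and whose proper sub-skew braces are all finite. Thus the theorems of Hall--Kulatilaka--Kargapolov and of Shunkov--Kegel--Wehrfritz have no analogue for skew braces. The examples come from an extreme failure of Sylow containment: every non-zero finite skew brace $B$ lies properly in a finite simple skew brace which is generated by any non-zero element of $B$ together with any element outside $B$. On the positive side, we solve the Chernikov problem for locally finite skew braces with locally soluble additive group, and we bound the order of a finite skew brace in terms of its abelian sub-skew braces.
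\end{abstract}

\noindent{\it Mathematics Subject Classification} (2020): Primary 16T25; Secondary 20N99, 20D20, 20F50

\noindent{\it Keywords}: skew brace; Sylow Theorems; locally finite; Schmidt problem; minimal condition

\section{Introduction}

A theorem of Hall, Kulatilaka and Kargapolov \cite{HK,Kar} states that every infinite locally finite group has an infinite abelian subgroup. It solves Schmidt's problem for locally finite groups: if such a group is infinite and its proper subgroups are finite, then it is a Pr\"ufer group. Shunkov \cite{Shu} and Kegel and Wehrfritz (see \cite{KW}) went on to solve Chernikov's problem, proving that a locally finite group with the minimal condition is a finite extension of a direct product of finitely many Pr\"ufer groups. These are among the deepest applications of the local theory of finite groups.

Such a local theory has recently become available for finite skew braces. After the special cases treated in \cite{CDDFT}, the existence of Sylow and Hall sub-skew braces was established in \cite{Tru,BPP}. The Schur--Zassenhaus Theorem was obtained in \cite{FT,Dam1}, and Sylow's Third Theorem in \cite{FT}. What is missing is containment. It holds for left ideals \cite{FT} and in left nilpotent skew braces \cite{EGGK}, but examples of order $12$ show that it fails in general \cite{FT,Dam1}. It is natural to ask whether some weaker form survives, and whether the theory is strong enough to govern locally finite skew braces.

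We answer both questions in the negative. Our first main result says that \emph{every non-zero finite skew brace $B$ is a maximal sub-skew brace of a finite simple skew brace $E$, and every other proper sub-skew brace of $E$ either lies in $B$ or meets it trivially} (see Theorem~\ref{main}). Iterating this, we obtain our second main result: \emph{there is a locally finite simple skew brace which contains every finite skew brace and has no infinite proper sub-skew brace} (see Theorem~\ref{monster}). There are in fact continuum many, all having Hall's universal group as their additive group.

Insolubility is unavoidable here. If the additive group is locally soluble, and in particular for braces, the Schmidt and Chernikov problems have the same answers as for locally finite groups (see Theorem~\ref{chernikov}). For weakly soluble braces the minimal condition was studied in \cite{BEKP}. The Hall--Kulatilaka--Kargapolov Theorem fails even for braces (see Example~\ref{nohkk}). Nevertheless, Sylow's theorem leads to a finite version of it for all skew braces (see Theorem~\ref{ramsey}).

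Our construction starts from the skew braces given by exact factorisations \cite{SV}; the embedding in Lemma~\ref{alt} is in the spirit of \cite{BG}. The device of cutting a regular group out of a transitive one by a homomorphism onto an abelian group is that of Damele's kernel--wreath construction \cite{Dam2}, and is related to the asymmetric products used in \cite{BCJO}. The new ingredient is a generic linear operator, which gives control over all the sub-skew braces that meet $B$ non-trivially.

\section{Proof of the main results}

Left ideals, ideals and sub-skew braces have their usual meaning \cite{GV}, and $\lambda_a(b)=-a+a\circ b$. A \emph{brace} is a skew brace with abelian additive group; it is \emph{abelian} if its two operations coincide. A skew brace is \emph{locally finite} if its finite subsets generate finite sub-skew braces.

A map between groups is \emph{affine} if it preserves the operation $xy^{-1}z$. The non-empty subsets closed under this operation are the cosets of subgroups. Let $G$ be a regular group of affine permutations of a group $K$, and let $o\in K$. If $g_x\in G$ maps $o$ to $x$, then
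\[
x+y=xo^{-1}y,\qquad x\circ y=g_x(y)
\]
define a skew brace with zero $o$, and every skew brace arises in this way \cite{GV}. The map $x\mapsto xo^{-1}$ identifies the additive group with $K$. The sub-skew braces are the cosets through $o$ whose stabiliser in $G$ is transitive on them. Different choices of $o$ give isomorphic skew braces. For an affine permutation $\delta$ we put $\hat\delta(y)=\delta(y)\delta(1)^{-1}$; then $\delta\mapsto\hat\delta$ is a homomorphism into $\Aut(K)$.

\smallskip

We first move a given skew brace into an alternating group. Let $X=\Alt(n)$, with $n\geq5$, and let $T=\Alt(X)$. Let $X_L\leq T$ be the group of left translations of $X$, and let $Y\leq T$ be the stabiliser of $1\in X$. The maps $t\mapsto xty^{-1}$, with $x\in X_L$ and $y\in Y$, form a regular group. They make $T$ a skew brace with zero $1$.

\begin{lem}\label{alt}
Let $A$ be a finite skew brace whose additive Sylow $2$-subgroups are not cyclic, and let $n\geq4|A|$. For each monomorphism $f\colon(A,\circ)\to X$ and each $a\in A$, let $\iota_f(a)$ be the permutation of $X$ which maps $f(c)$ to $f(a+c)$ for $c\in A$ and fixes all other points. Then each $\iota_f$ is an embedding of skew braces $A\to T$. If $a\neq0$, the elements $\iota_f(a)$, as $f$ varies, are not all equal and generate the skew brace $T$.
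\end{lem}

\begin{proof}
By the hypothesis on Sylow subgroups, $\iota=\iota_f$ takes values in $T$, and it is clearly an additive monomorphism. Let $x_a\in X_L$ be the translation by $f(a)$. Then $y_a=\iota(a)^{-1}x_a$ lies in $Y$. The brace identity gives $x_a\iota(c)x_a^{-1}=\iota(a\circ c-a)$. Hence
\[
\iota(a)\circ\iota(c)=x_a\iota(c)y_a^{-1}=\iota(a\circ c-a)\iota(a)=\iota(a\circ c).
\]

Let $a\neq0$, and let $S$ be the sub-skew brace generated by all the $\iota_f(a)$. The group $\Aut(X)\leq\Sym(X)$ acts by conjugation as automorphisms of the skew brace $T$ and permutes the $\iota_f(a)$. So it normalises $S$. From $x_aSy_a^{-1}=S$ and $y_a^{-1}=x_a^{-1}\iota_f(a)$ we see that $x_a$ normalises $S$. The elements $f(a)$ generate the simple group $X$, so $X_L$ normalises $S$. Thus the normaliser of $S$ in $\Sym(X)$ contains the primitive group $X_L\Aut(X)$.

Since $n\geq4|A|$, there are $f,f'$ with $f(A)\cap f'(A)=1$. The supports of $\iota_f(a)$ and $\iota_{f'}(a)$ then have exactly one common point, so their commutator is a $3$-cycle. A primitive group containing a $3$-cycle contains the alternating group, by Jordan's theorem. Therefore $1\neq S\trianglelefteq T$, and $S=T$.
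\end{proof}

Now fix finite skew braces $B\neq0$ and $C$. Apply Lemma~\ref{alt} to $A=B\times C\times Q$, where $Q$ is an abelian brace on the four-group. Choose a prime $p\geq7$ larger than $|\Aut(T,+)|$ and than the number of maps $\iota_f$, and list these maps, with repetitions, as $\iota_1,\dots,\iota_p$.

Let $H$ be the skew brace $T^p$. We write its additive group multiplicatively; note that $p\nmid|H|$. We identify $B$ with its image in $H$ under $(\iota_1,\dots,\iota_p)$. Let $G_0$ be the regular group defining $H$, let $\alpha$ be the cyclic shift of the coordinates, and put
\[
\Gamma=G_0\rtimes\langle\alpha\rangle .
\]
This is a transitive group of affine permutations of $H$, in which the stabiliser of $1$ is $\langle\alpha\rangle$. Let $\varepsilon\colon\Gamma\to\F_p$ be the homomorphism with kernel $G_0$ and $\varepsilon(\alpha)=1$. For $\delta\in\Gamma$, the map $\hat\delta$ is $\alpha^{\varepsilon(\delta)}$ followed by an inner automorphism of $H$.

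\begin{lem}\label{top}
\begin{enumerate}
\item[\rm(i)] If $1\neq a\in B$, then $\alpha(a)\neq a$, and $H$ is the only $\alpha$-invariant sub-skew brace of $H$ containing $a$.
\item[\rm(ii)] Every isomorphism between additive subgroups of $B$ is induced by conjugation in $H$.
\item[\rm(iii)] There is a faithful $\F_p[H]$-module $V_0$, of finite dimension $d$ and without non-zero fixed vectors, with the following properties. No two of its $p$ twists by the powers of $\alpha$ have a common composition factor. For $\delta\in\Gamma$ and $1\neq a\in B$, the fixed space of $\hat\delta(a)$ has dimension less than $d/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The coordinates of $a$ are not all equal, so $\alpha(a)\neq a$. By Lemma~\ref{alt}, an $\alpha$-invariant sub-skew brace $S$ containing $a$ projects onto each factor $T$. A subdirect subgroup of a power of a non-abelian simple group is a product of diagonal subgroups, which correspond to a unique partition of the coordinates. This partition is $\alpha$-invariant and $p$ is prime, so $S=H$ or $S\simeq T$. In the second case $\alpha$ acts trivially on $S$, because $p>|\Aut(T,+)|$, a contradiction.

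(ii) Under each $\iota_j$, an additive subgroup $P$ of $B$ has $|A|/|P|$ regular orbits on $X$ and fixes the remaining points. So, in each coordinate, an isomorphism between two such subgroups is induced by an element of $\Sym(X)$. There are at least two fixed points, so this element may be chosen even.

(iii) Let $I$ be the augmentation ideal of $\F_p[T]$. For a set $D$ of coordinates, let $I_D$ be the tensor product of copies of $I$ for the factors in $D$, with the other factors acting trivially. The factors acting non-trivially on any given composition factor of $I_D$ are exactly those in $D$. Put
\[
V_0=I_{\{1,2,3\}}\oplus I_{\{3,4,\dots,p\}}.
\]
The two sets cover all coordinates, and their $2p$ cyclic shifts are distinct. This proves all but the last assertion.

The coordinates of $h=\hat\delta(a)$ all have the same order $m>1$. The Brauer character of $I$ equals $-1$ on non-identity elements, and both sets have odd size. So the Brauer character of $V_0$ equals $-2$ on $\langle h\rangle\setminus\{1\}$. Hence the fixed space of $h$ has dimension $(d-2(m-1))/m<d/2$.
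\end{proof}

We identify the elements of $H$ with their $d\times d$ matrices on $V_0$, which have entries in $\F_p$. Put
\[
\mathcal P=\{(\delta(1),\delta(a)):\delta\in\Gamma,\ 1\neq a\in B\}.
\]
For fixed $a$, distinct elements $\delta$ give distinct pairs, since $\alpha(a)\neq a$. For $\F=\F_q$, with $q=p^e$, put $V=\F\otimes V_0$, and let $M$ be the space of all functions $\Gamma\to V$. For $(y,z)\in\mathcal P$, the subspace $U_{y,z}=\ker(y-z)$ of $V$ has dimension less than $d/2$, by Lemma~\ref{top}(iii).

\begin{lem}\label{generic}
If $e$ is large enough, there is $\Theta\in\operatorname{End}_\F(V)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\Theta-y$ is invertible for every $y\in H$.
\item[\rm(b)] $\Theta$ and $H$ generate the $\F$-algebra $\operatorname{End}_\F(V)$.
\item[\rm(c)] If $(y,z)\in\mathcal P$, then $(\Theta-y)U_{y,z}$ contains no non-zero $zy^{-1}$-invariant subspace.
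\item[\rm(d)] If $(y_i,z_i)\in\mathcal P$ and $v_i\in U_{y_i,z_i}$ for $i=1,2$, and $(\Theta-y_1)v_1=(\Theta-y_2)v_2$, then $v_1=v_2$.
\item[\rm(e)] For $1\neq a\in B$, define $L_a\colon M\to M$ by
\[
(L_af)(\delta)=(\Theta-\delta(1))^{-1}(\delta(1)-\delta(a))f(\delta).
\]
Then $M=\ker L_a\oplus\im L_a$, and the characteristic polynomial of $L_a$ on $\im L_a$, \emph{regarded as an $\F_p$-linear map}, is square-free.
\end{enumerate}
\end{lem}

\begin{proof}
We first work over an algebraic closure $k$ of $\F_p$. We show that each of (a)--(d) holds outside a proper Zariski closed set of matrices $\Theta$. This is clear for (a).

Condition (b) is open. To satisfy it, take a basis in which some non-scalar element of $H$ has all off-diagonal entries non-zero, and let $\Theta$ be diagonal with distinct entries.

For (c), it suffices that $(\Theta-y)U_{y,z}$ meet each eigenspace $W$ of $zy^{-1}$ trivially. We have $\dim U_{y,z}+\dim W\leq d$, since $\dim U_{y,z}$ is the dimension of the fixed space of $zy^{-1}$ and is less than $d/2$. So the map $U_{y,z}\to V/W$ induced by $\Theta-y$ is injective for generic $\Theta$.

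For (d), the pairs $(v_1,v_2)$ with $v_1\neq v_2$, taken up to scalars, form a variety of dimension at most $d-2$. For each of them, the equation $\Theta(v_1-v_2)=y_1v_1-y_2v_2$ defines an affine space of dimension $d^2-d$. So the matrices violating (d) lie in a closed set of dimension less than $d^2$.

We turn to (e). For $(y,z)\in\mathcal P$, put $A_{y,z}(\mu)=y+\mu(z-y)$ and
\[
P_{y,z}(\Theta,\mu)=\det\bigl(\Theta-A_{y,z}(\mu)\bigr)=\det(\Theta-y)\det(1+\mu L),
\qquad L=(\Theta-y)^{-1}(y-z).
\]
This polynomial is obtained from the generic determinant by an invertible change of variables, so it is irreducible in $k[\Theta,\mu]$. As $\Theta$ varies, $L$ runs through all matrices with kernel $U_{y,z}$. Hence $P_{y,z}$ has degree $s=\operatorname{rank}(y-z)>0$ in $\mu$, and its leading coefficient and discriminant are non-zero polynomials in $\Theta$. Where these do not vanish, $L$ has $s$ distinct non-zero eigenvalues, and so $V=\ker L\oplus\im L$.

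Write $\Theta^{[i]}$ for the matrix obtained by raising all entries of $\Theta$ to the power $p^i$. Let $(y',z')\in\mathcal P$ and $i\geq0$, and suppose that $i>0$ or $(y',z')\neq(y,z)$. We claim that $P_{y,z}(\Theta,\mu)$ does not divide $P_{y',z'}(\Theta^{[i]},\mu)$. Choose $\mu\in k$ such that
\[
D=A_{y,z}(\mu^{p^i})-A_{y',z'}(\mu)\neq0 .
\]
There is a singular matrix $Z$ such that $Z^{[i]}+D$ is invertible: take for $Z^{[i]}+D$ an invertible matrix which agrees with $D$ on some vector outside $\ker D$. At $\Theta=Z+A_{y,z}(\mu)$ the first polynomial vanishes and the second does not. This proves the claim. Consequently the resultant of the two polynomials with respect to $\mu$ is a non-zero polynomial in $\Theta$, of degree at most $2d^2p^i$.

Multiply all these resultants, for $0\leq i\leq e/2$, with non-zero polynomials vanishing on the exceptional sets found before. The product has degree $O(p^{e/2})$, where the constant does not depend on $e$. For large $e$ this is less than $q$, so the product is non-zero at some matrix $\Theta$ over $\F$.

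The non-zero eigenvalues of $L_a$ over $\F_p$ are the elements $\xi^{p^j}$, with $0\leq j<e$, where $\xi$ runs through the non-zero eigenvalues of the blocks $L$ belonging to the pairs $(\delta(1),\delta(a))$. Suppose that two entries of this list coincide. After applying a power of the Frobenius map, and interchanging the two if necessary, we get a common root of $P_{y,z}(\Theta,\mu)$ and $P_{y',z'}(\Theta^{[i]},\mu)$ with $i\leq e/2$, or a multiple root of some $P_{y,z}(\Theta,\mu)$. Both have been excluded.
\end{proof}

We can now prove our first main result.

\begin{theo}\label{main}
Let $B\neq0$ be a finite skew brace. Then $B$ is a proper sub-skew brace of a finite simple skew brace $E$ such that
\[
E\text{ is generated by }a\text{ and }x\qquad\text{whenever }0\neq a\in B\text{ and }x\in E\setminus B .
\]
Moreover, $E$ can be chosen to contain a copy of any given finite skew brace $C$, and so that every isomorphism between subgroups of $(B,+)$ is induced by an inner automorphism of $(E,+)$.
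\end{theo}

\begin{proof}
We keep the notation above. Choose $\Theta$ as in Lemma~\ref{generic}, with $q$ larger than $|\mathcal P|^2$ and $d|\Gamma||B|$. We shall use twice that an $\F$-space is not a union of fewer than $q$ proper subspaces.

By (e), $\im L_a$ is a direct sum of pairwise non-isomorphic simple $\F_p[L_a]$-modules, which we call \emph{components}. Each component is invariant under every $\F_p$-linear map commuting with $L_a$. So it is an $\F$-subspace and, being simple, it consists of functions supported at a single point of $\Gamma$. As $a$ varies, there are at most $d|\Gamma||B|$ components. Hence there is an $\F$-linear form $\varphi$ on $V$ such that
\[
\chi\colon M\to\F_p,\qquad \chi(f)=\sum_{\delta\in\Gamma}\operatorname{Tr}_{\F/\F_p}\varphi(f(\delta)),
\]
is non-zero on every component. We also choose $w_0\in V$ outside all the proper subspaces
\begin{equation}\label{w0}
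(\Theta-y_1)U_{y_1,z_1}+(\Theta-y_2)U_{y_2,z_2},\qquad (y_1,z_1),(y_2,z_2)\in\mathcal P .
\end{equation}

\smallskip\noindent\emph{Construction of $E$.} For $f\in M$, $y\in H$ and $\gamma\in\Gamma$, put
\[
(y\cdot f)(\delta)=\hat\delta(y)f(\delta),\qquad
(\gamma f)(\delta)=f(\delta\gamma),\qquad
(\Phi_yf)(\delta)=(\Theta-\delta(y))f(\delta).
\]
Each $\Phi_y$ is bijective by (a). Let $K=M\rtimes H$, with $(f,y)(f',y')=(f+y\cdot f',yy')$. For $\gamma\in\Gamma$ and $n\in M$, define permutations of $K$ by
\[
\gamma(f,y)=(\gamma f,\gamma(y)),\qquad t_n(f,y)=(f+\Phi_yn,y).
\]
The maps $\pi_\delta\colon K\to V\rtimes H$, $(f,y)\mapsto(f(\delta),\delta(y))$, are affine and separate points. They satisfy
\begin{equation}\label{coord}
\pi_\delta\gamma=\pi_{\delta\gamma},\qquad
\pi_\delta(t_nx)=(\Theta n(\delta),1)\,\pi_\delta(x)\,(n(\delta),1)^{-1}\quad(x\in K).
\end{equation}
Hence $\gamma$ and $t_n$ are affine, and $\gamma t_n\gamma^{-1}=t_{\gamma n}$. The group $M\rtimes\Gamma$ of all $t_n\gamma$ is transitive on $K$, and the stabiliser of $(0,1)$ is $\langle\alpha\rangle$. Since $\chi$ is $\Gamma$-invariant,
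\[
G=\{t_n\gamma:\chi(n)+\varepsilon(\gamma)=0\}
\]
is a normal complement to $\langle\alpha\rangle$. So $G$ is regular on $K$. Note that $G_0\leq G$.

Let $\Gamma_B$ be the subgroup $\{\gamma\in G_0:\gamma(1)\in B\}$. Let $w\in M$ take the value $w_0$ on $\Gamma_B$ and $0$ elsewhere. We define $E$ to be the skew brace given by $K$, $G$ and $o=(w,1)$. As $\Gamma_B$ fixes $w$, the coset
\[
\widetilde B=\{(w,b):b\in B\}
\]
is a proper sub-skew brace isomorphic to $B$. The group $G_0$ is regular on $\{0\}\times H$, so $H$, and hence $C$, embeds in $E$. The assertion on inner automorphisms follows from Lemma~\ref{top}(ii).

We shall need the following observation.

\begin{quote}
$(*)$ \emph{Let $1\neq a\in B$, and let $N\neq0$ be a subgroup of $M$. If $\Phi_1N=\Phi_aN$, and this subgroup is invariant under $f\mapsto a\cdot f$, then $N$ contains a component.}
\end{quote}

Indeed, $N$ is invariant under $\Phi_1^{-1}\Phi_a-1=L_a$. If $L_aN\neq0$, then $L_aN$ contains a component. Otherwise, choose $\delta$ at which some element of $N$ is non-zero, and put $(y,z)=(\delta(1),\delta(a))$. The values at $\delta$ of the elements of $\Phi_1N$ span a non-zero subspace of $(\Theta-y)U_{y,z}$. It is invariant under $\hat\delta(a)=zy^{-1}$, contrary to (c).

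\smallskip\noindent\emph{Sub-skew braces meeting $\widetilde B$.} Let $S$ be a sub-skew brace of $E$ containing $(w,a)$, where $1\neq a\in B$. We must show that $S=E$ or $S\subseteq\widetilde B$.

Let $\bar S\leq H$ be the projection of $S$, and put $M_0=So^{-1}\cap M$. The fibres of $S\to\bar S$ are cosets of $M_0$, and $M_0$ is invariant under $\bar S$. Let $G_S$ be the stabiliser of $S$ in $G$, and let $\Gamma_S$ be its image in $\Gamma$. Then $\Gamma_S$ is transitive on $\bar S$ and leaves $M_0$ invariant. Put $N=\{n\in M:t_n\in G_S\}$. We have
\begin{equation}\label{count}
N\leq\ker\chi,\qquad \Phi_yN\leq M_0\quad(y\in\bar S),\qquad |M_0|\,|\bar S|=|S|=|N|\,|\Gamma_S| .
\end{equation}

\smallskip\noindent\emph{Case 1: $\alpha\in\Gamma_S$.} Then $\Gamma_S\cap G_0$ is transitive on $\bar S$, so $\bar S$ is an $\alpha$-invariant sub-skew brace of $H$. By Lemma~\ref{top}(i), $\bar S=H$. Thus $\Gamma_S=\Gamma$ and $|M_0|=p|N|$.

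Define $(Jf)(\delta)=\delta(1)f(\delta)$ and $(\tau f)(\delta)=\Theta\delta(1)^{-1}f(\delta)$, so that
\[
\Phi_yJ^{-1}f=\tau f-y\cdot f .
\]
If $m\in JN$, then $\tau m-y\cdot m\in M_0$ for every $y\in H$. Since $p\nmid|H|$ and $H$ has no non-zero fixed vectors, averaging over $y$ gives $\tau m\in M_0$. Taking $y=1$ then gives $m\in M_0$. Therefore
\[
M_*=\{m\in M_0:\tau m\in M_0\}
\]
contains $JN$, and has $\F_p$-codimension at most $1$ in $M_0$.

For $j\in\F_p$, let $M^{(j)}$ consist of the functions supported on $\varepsilon^{-1}(j)$. As an $\F_p[H]$-module, $M^{(j)}$ is a sum of copies of the twist of $V_0$ by $\alpha^j$. By Lemma~\ref{top}(iii), $M_0$ is the direct sum of its intersections with the $M^{(j)}$. The same is true of $M_*$, since $\tau$ preserves each $M^{(j)}$. Now $\alpha$ permutes the $M^{(j)}$ cyclically and commutes with $\tau$. So the codimension of $M_*$ in $M_0$ is a multiple of $p$, and therefore $M_*=M_0$.

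It follows that $\Phi_yJ^{-1}M_0=M_0$ for all $y\in H$. By $(*)$, $J^{-1}M_0$ contains a component. So $M_0$ contains a non-zero $\F$-subspace of functions supported at a single point $\delta$. The largest such subspace, viewed in $V$, is invariant under $H$ and $\Theta\delta(1)^{-1}$. By (b), it is $V$. Since $M_0$ is $\Gamma$-invariant, $M_0=M$, and so $S=E$.

\smallskip\noindent\emph{Case 2: $\alpha\notin\Gamma_S$.} Now $\Gamma_S$ is regular on $\bar S$, and \eqref{count} gives $\Phi_1N=M_0=\Phi_aN$. As $\chi$ vanishes on no component, $(*)$ shows that $N=M_0=0$. Thus $S$ projects bijectively onto $\bar S$, and $G_S\simeq\Gamma_S$ has order prime to $p$.

The groups $G_S$ and $\Gamma_S$ are complements to $M$ in $M\rtimes\Gamma_S$. By the Schur--Zassenhaus Theorem, $G_S=t_n\Gamma_St_n^{-1}$ for some $n\in M$. So the coset $S'=t_n^{-1}S$ is $\Gamma_S$-invariant.

Fix a left coset $\Delta$ of $\Gamma_S$ in $\Gamma$. By \eqref{coord}, the set $\pi_\delta(S')$ is the same for all $\delta\in\Delta$. It is a coset of a $p'$-subgroup of $V\rtimes H$, and such a subgroup is conjugate into $H$ under $V$. Hence there are $u,v\in V$ such that
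\[
\pi_\delta(S')=\{(u-zv,z):z\in\delta(\bar S)\}\qquad(\delta\in\Delta).
\]
Put $u_\delta=u+\Theta n(\delta)$ and $v_\delta=v+n(\delta)$. By \eqref{coord} again,
\begin{equation}\label{graph}
f(\delta)=u_\delta-\delta(y)v_\delta\qquad\text{for all }(f,y)\in S\text{ and }\delta\in\Delta .
\end{equation}
Apply this to $(w,1)$ and $(w,a)$, and use $u_\delta-\Theta v_\delta=u-\Theta v$. We obtain
\begin{equation}\label{key}
v_\delta\in U_{\delta(1),\delta(a)},\qquad
w(\delta)=(u-\Theta v)+(\Theta-\delta(1))v_\delta\qquad(\delta\in\Delta).
\end{equation}
So the difference of any two values of $w$ on $\Delta$ lies in one of the subspaces \eqref{w0}. By the choice of $w_0$, the function $w$ is constant on $\Delta$. Taking $\Delta=\Gamma_S$, we get $\Gamma_S\leq\Gamma_B$, and hence $\bar S\subseteq B$.

For arbitrary $\Delta$, equation \eqref{key} now shows that $(\Theta-\delta(1))v_\delta$ does not depend on $\delta\in\Delta$. By (d), neither does $v_\delta$, and hence neither does $\delta(1)v_\delta$. Every $y\in\bar S$ has the form $\gamma(1)$ with $\gamma\in\Gamma_S$, so
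\[
\delta(y)v_\delta=\delta\gamma(1)v_{\delta\gamma}=\delta(1)v_\delta .
\]
By \eqref{graph}, $f=w$ for every $(f,y)\in S$. Thus $S\subseteq\widetilde B$.

\smallskip\noindent\emph{Simplicity.} Let $I\neq0$ be an ideal of $E$, viewed as a normal subgroup of $K$. Since $C_K(M)=M$, the order of $I$ is divisible by $p$, so $I\not\subseteq\widetilde B$. By what we have just proved, the sub-skew brace $I+\widetilde B$ is $E$. Hence $|K/I|\leq|B|<|T|$, and $H$ has trivial image in $K/I$. Since $M=[M,H]$, we conclude that $I=E$.
\end{proof}

\begin{rem}
Let $B$ be any non-zero skew brace whose order is a power of a prime $r$, and let $C$ be one of larger $r$-power order. Then $B$ is a maximal sub-skew brace of $E$, and every Sylow $r$-sub-skew brace of $E$ meets $B$ trivially. The Sylow sub-skew braces can be made arbitrarily large. Thus the failure of containment observed in \cite{FT,Dam1} occurs, in the strongest possible form, for every skew brace of prime-power order.
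\end{rem}

We come to the problems of Schmidt and Chernikov. Recall that \emph{Hall's universal group} is the unique countable locally finite group which contains every finite group and in which isomorphic finite subgroups are conjugate \cite{Hall}.

\begin{theo}\label{monster}
There are $2^{\aleph_0}$ pairwise non-isomorphic infinite locally finite simple skew braces $U$ such that:
\begin{enumerate}
\item[\rm(i)] every proper sub-skew brace of $U$ is finite;
\item[\rm(ii)] every finite skew brace embeds in $U$;
\item[\rm(iii)] $(U,+)$ is Hall's universal group.
\end{enumerate}
In particular, $U$ satisfies the minimal condition on sub-skew braces and has no infinite abelian sub-skew brace. For every prime $r$, the sub-skew braces of $U$ whose additive group is an $r$-group are finite, but their orders are unbounded.
\end{theo}

\begin{proof}
List the finite skew braces as $C_1,C_2,\dots$, and let $B_1$ be a non-zero finite skew brace. Let $B_{k+1}$ be given by Theorem~\ref{main} applied to $B_k$ and $C_k$, and put $U=\bigcup_kB_k$. Then $U$ is infinite, locally finite and simple, and (ii) and (iii) hold.

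Let $S$ be a sub-skew brace of $U$ containing a non-zero element $a\in B_k$. If $m\geq k$ and $S$ meets $B_{m+1}\setminus B_m$, then $B_{m+1}\subseteq S$. Therefore $S\subseteq B_k$, or $S=B_m$ for some $m>k$, or $S=U$. This proves (i).

It also shows that the isomorphism type of $U$ determines the set $\{|B_k|:k\geq1\}$ up to finitely many elements: consider the orders of the finite sub-skew braces containing any fixed non-zero element. At each step $B_{k+1}$ can be taken arbitrarily large. So we may carry out the construction along an infinite binary tree, with distinct orders at all vertices. Distinct branches give non-isomorphic skew braces.
\end{proof}

Our next theorem shows that such examples cannot have a locally soluble additive group. We call a skew brace \emph{Chernikov} if it has an abelian ideal of finite index which is a direct product of finitely many Pr\"ufer groups. We use the following standard facts (see \cite{KW,Rob}).
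\begin{itemize}
\item A locally soluble chief factor of a locally finite group is abelian. The chief factors of a locally finite $p$-group are central of order $p$.
\item The Hirsch--Plotkin radical of a hyperabelian group contains its centraliser.
\item A periodic group of automorphisms of a Chernikov group is Chernikov, and it is finite if that group is divisible abelian.
\end{itemize}
Hence a periodic group is Chernikov if it has a normal Chernikov subgroup containing its own centraliser.

For a subset $I$ of a brace $B$, put $\Fix(I)=\{x\in B:\lambda_i(x)=x\text{ for all }i\in I\}$. If $I$ is a finite ideal, then $\Fix(I)$ is a left ideal of finite index, because $\lambda_i(x)-x\in I$ for all $i\in I$ and $x\in B$. If $c\in\Fix(B)$, then $x\circ c=x+c$ and $c\circ x=c+\lambda_c(x)$. So $\Fix(c)$ is also the centraliser of $c$ in $(B,\circ)$. Thus:
\begin{quote}
$(**)$ \emph{If $c\in\Fix(B)$, then $\Fix(c)$ is a sub-skew brace, in which the additive subgroup generated by $c$ is an ideal.}
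\end{quote}

\begin{theo}\label{chernikov}
Let $B$ be a locally finite skew brace with locally soluble additive group. If $B$ satisfies the minimal condition on sub-skew braces, then $B$ is Chernikov. In particular, if $B$ is infinite and all its proper sub-skew braces are finite, then $B$ is an abelian brace on a Pr\"ufer group.
\end{theo}

\begin{proof}
We first show that $K=(B,+)$ is a Chernikov group. The group $\Lambda=K\rtimes_\lambda(B,\circ)$ is locally finite, and its normal subgroups inside $K$ are left ideals. So $K$ has an ascending series whose factors are chief factors of $\Lambda$, and hence $K$ is hyperabelian. It suffices to prove that the Hirsch--Plotkin radical of $K$ is Chernikov. Its primary components are characteristic in $K$, and only finitely many are non-trivial by the minimal condition. So we may assume that $K$ is a $p$-group.

Then $\Lambda$ is a $p$-group, and $K$ lies in its hypercentre. Therefore a subgroup $A$ of $K$ which is maximal among the abelian normal subgroups of $\Lambda$ inside $K$ satisfies $C_K(A)=A$. It suffices to prove that the left ideal $\{a\in A:pa=0\}$ is finite.

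Suppose not. Then it contains an infinite brace $W$, with elementary abelian additive group, whose proper sub-skew braces are finite. Let $I$ be a finite ideal of $W$. A minimal left ideal of $W/I$ is generated by an element $c\neq0$ fixed by all lambda maps. The operator $\lambda_c-1$ is nilpotent, so its kernel $\Fix(c)$ is infinite. By $(**)$, this kernel is $W/I$, and $c$ generates an ideal of order $p$.

Thus $W$ has a strictly ascending sequence of finite ideals, whose union must be $W$. For each term $I$, the left ideal $\Fix(I)$ is infinite, and so equals $W$. Hence $W$ is an abelian brace. This is absurd, since an infinite elementary abelian group has infinite proper subgroups.

So $K$ is Chernikov. Its finite residual $D$ is a divisible abelian left ideal, on which $(D,\circ)$ induces a finite group of lambda maps. The kernel $D_0$ of this action is an additive subgroup, and $D_0\circ x=D_0+x$ for $x\in D$. So $D_0$ has finite index in $(D,+)$, and $D_0=D$. Hence $(D,\circ)=(D,+)$ is divisible. Since $x\circ D=x+D$ for $x\in B$, it has finite index in $(B,\circ)$, and is therefore normal. Thus $D$ is the required ideal.
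\end{proof}

The following example shows that the minimal condition on abelian sub-skew braces is not enough, even for braces.

\begin{ex}\label{nohkk}
Let $B\neq0$ be a finite brace whose additive group is an elementary abelian $p$-group, and let $G$ be the corresponding regular group. Let $\F$ be a finite field of characteristic $p$ with $|\F|>|B|$. Choose an additive monomorphism $\ell\colon B\to\F$ and an element $c\notin\ell(B)$. Let $M$ be the space of functions $G\to\F$, with $(\gamma f)(\delta)=f(\delta\gamma)$, and put $(\Phi_yn)(\delta)=(c+\ell(\delta(y)))\,n(\delta)$ for $y\in B$. The maps
\[
(f,y)\longmapsto(\gamma f+\Phi_{\gamma(y)}n,\ \gamma(y))\qquad(n\in M,\ \gamma\in G)
\]
form a regular group of affine permutations of $M\times B$. We obtain a brace $B^*$ with zero $(0,0)$, containing $B=\{0\}\times B$.

If $x\in B^*$ corresponds to $(n,\gamma)$ and $a\in B$, then the first coordinate of $\lambda_x(a)$ is
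\[
\delta\longmapsto\ell\bigl(\delta\gamma(a)-\delta\gamma(0)\bigr)\,n(\delta).
\]
So if $a\neq0$ and $\lambda_x(a)=a$, then $n=0$, that is, $x\in B$. In the union of the chain $B<B^*<B^{**}<\cdots$, each non-zero element is therefore fixed by $\lambda_x$ for only finitely many $x$. This union is an infinite locally finite brace with no infinite abelian sub-skew brace.
\end{ex}

We end by showing that the finite form of the Hall--Kulatilaka--Kargapolov Theorem does hold for all skew braces.

\begin{theo}\label{ramsey}
For every positive integer $n$ there are, up to isomorphism, only finitely many finite skew braces whose abelian sub-skew braces all have order at most $n$.
\end{theo}

\begin{proof}
Call a skew brace \emph{$n$-bounded} if its finite abelian sub-skew braces have order at most $n$. Suppose that there are arbitrarily large finite $n$-bounded skew braces.

A finite skew brace has a Sylow $p$-sub-skew brace for each prime $p$ dividing its order \cite{Tru,BPP}. The latter has a chain of left ideals with successive indices $p$, whose first non-zero term is abelian. So only primes $p\leq n$ occur, and for some fixed $p$ there are arbitrarily large $n$-bounded skew braces of $p$-power order. Passing to a self-centralising abelian left ideal, as in the proof of Theorem~\ref{chernikov}, we may assume that they are braces.

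Suppose that their additive ranks are bounded. K\"onig's lemma, applied to the chains of left ideals, gives an infinite locally finite $n$-bounded brace with Chernikov additive group. This contradicts the last paragraph of the proof of Theorem~\ref{chernikov}. So the ranks are unbounded, and we may assume that the additive groups are elementary abelian.

In such a brace $B$, take $0\neq c\in\Fix(B)$. Since $(\lambda_c-1)^p=0$, we have $\dim\Fix(c)\geq(\dim B)/p$. By $(**)$, we may repeat this step in $\Fix(c)/\langle c\rangle$. Hence, for each $k$, a sufficiently large $B$ has a sub-skew brace of order $p^k$ with a chain of \emph{ideals} of successive indices $p$. K\"onig's lemma now gives an infinite $n$-bounded brace $R$ of additive exponent $p$ which is the union of a chain of finite ideals $R_1<R_2<\cdots$.

The sub-skew brace $F=\Fix(R)$ is abelian, and so is finite. Put $x*y=\lambda_x(y)-y$ and
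\[
W=\{y\in R:x*y\in F\text{ for all }x\in R\}.
\]
Every left ideal properly containing $F$ meets $W\setminus F$, because a $p$-group acting on a non-zero finite $\F_p$-space fixes a non-zero vector. The left ideals $\Fix(R_m)$ are infinite and have intersection $F$. It follows that the left ideal $W$ is infinite.

Choose $m$ with $F\subseteq R_m$, and put $W_0=W\cap\Fix(R_m)$. This is an infinite left ideal containing $F$, with $W_0*W_0\subseteq F$ and $F*W_0=W_0*F=0$. For $x,y,z\in W_0$ we have
\[
(x\circ y)*z=x*z+y*z,\qquad x\circ y=(x+y)\circ(x*y).
\]
So $*$ is a bilinear map $W_0\times W_0\to F$.

Let $Z$ be a finite subspace of $W_0$ with $Z*Z=0$. The conditions $Z*x=x*Z=0$ define a subspace of finite codimension in $W_0$. By the Chevalley--Warning Theorem, it contains some $x\notin Z$ with $x*x=0$. Thus there are arbitrarily large such subspaces $Z$. They are abelian sub-skew braces of $R$, a contradiction.
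\end{proof}

\end{document}
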